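\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity of Poiseuille flows in a slab]{Rigidity of Poiseuille flows in a slab: growing neighborhoods, one velocity component, and the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of the steady Navier-Stokes system in a three-dimensional slab with no-slip boundary conditions. Bang, Gui, Wang and Xie proved that such a solution is a Poiseuille flow if $\|u\|_{L^\infty}<\pi$. We reach the same conclusion in three larger classes. First, it suffices that $u$ lie in an $L^\infty$ neighborhood of an arbitrary Poiseuille flow, with a radius that grows like a power of the Reynolds number. Second, it suffices that the wall-normal velocity be small compared with $(1+\|u\|_{L^\infty})^{-2}$. Third, it suffices that the flux stay below the energy stability threshold, which exceeds $26$. No symmetry, periodicity or decay is assumed.
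\end{abstract}

\keywords{Liouville-type theorem, steady Navier-Stokes system, slab, Poiseuille flow, large Reynolds number}
\subjclass[2020]{35B53, 35Q30, 76D05}
\maketitle

\section{Introduction and Main Results}

A Liouville-type theorem classifies the solutions of an equation in an unbounded domain from a bound on their size, the prototype being the constancy of bounded entire harmonic functions. Such theorems identify the possible limits of solutions at infinity. This paper concerns the steady incompressible Navier-Stokes system in the slab $\Omega=\R^2\times(0,1)$ with no-slip boundary conditions,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla P=0,\quad \dv u=0 &&\text{in }\Omega,\\
&u=0&&\text{on }\p\Omega .
\end{aligned}\right.
\end{equation}
We write points as $(x,y,z)$ and the velocity as $u=(u_1,u_2,u_3)=(v,w)$, where $v$ is horizontal and $w=u_3$. The \emph{Poiseuille flows}
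\[
U=\rho(z)(c_1,c_2,0),\qquad \rho(z)=z(1-z),\quad c_1,c_2\in\R,
\]
are bounded solutions of \eqref{NS}. The viscosity and the width are normalized, so $\|U\|_{L^\infty}$ is a Reynolds number.

Carrillo, Pan, Zhang and Zhao \cite{CPZZ} proved that solutions with finite Dirichlet integral vanish, and Tsai \cite{Tsai} gave further integral criteria. Bang, Gui, Wang and Xie \cite{BGWX} treated axisymmetric flows and flows whose Dirichlet integral grows slowly. They also stated the conjecture that every bounded solution of \eqref{NS} is a Poiseuille flow, and proved it under the condition
\begin{equation}\label{pi}
\|u\|_{L^\infty(\Omega)}<\pi
\end{equation}
\cite[Theorem 1.3]{BGWX}. Uniqueness for $H^1$ perturbations of a Poiseuille flow with small flux was studied in \cite{LH}.

Large fluxes have been treated for planar and axisymmetric flows. After the work of Rabier \cite{Rabier}, Sha, Wang and Xie \cite{SWX1,SWX2} proved uniqueness in a periodic strip, for large flux or short period, when the vertical velocity is small independently of the flux. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} proved local uniqueness in the infinite strip for every flux, using an idea of McLeod \cite[Chapter 10]{HM}. Bounded axisymmetric pipe flows without backflow were classified in \cite{SWX3}. In the slab there is a further obstacle, the lift-up effect: a wall-normal velocity of size $\varepsilon$ generates streamwise streaks of size $\varepsilon\|U\|_{L^\infty}$.

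Condition \eqref{pi} describes a ball around $U=0$. Our first result allows any Poiseuille flow as the center, and shows that the radius can be taken to grow with the Reynolds number.

\begin{theorem}\label{T1}
There is an absolute constant $c>0$ with the following property. Let $u$ be a smooth solution of \eqref{NS}, and suppose that for some Poiseuille flow $U$,
\[
\|u-U\|_{L^\infty(\Omega)}\le c\,\big(1+\|U\|_{L^\infty(\Omega)}\big)^{1/400}.
\]
Then $u$ is a Poiseuille flow.
\end{theorem}

\begin{remark}
The perturbation need not be small. For any $K$, however large, all solutions within distance $K$ of a sufficiently fast Poiseuille flow are Poiseuille flows. The exponent $1/400$ has not been optimized.
\end{remark}

\begin{remark}
Plane Poiseuille flow is linearly unstable at large Reynolds number, and travelling waves bifurcate from it (see \cite{LWZ}). Thus Theorem \ref{T1} is not a consequence of dynamical stability. It relies on the flow being steady in the frame of the walls.
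\end{remark}

The second result needs no reference flow and requires smallness of only one component.

\begin{theorem}\label{T2}
There is an absolute constant $c_0>0$ such that a bounded smooth solution of \eqref{NS} is a Poiseuille flow whenever
\[
\|u_3\|_{L^\infty(\Omega)}\big(1+\|u\|_{L^\infty(\Omega)}\big)^2\le c_0 .
\]
\end{theorem}

Finally, we replace \eqref{pi} by an explicit condition on the flux $q(x,y)=\int_0^1v\,dz$. Let $q_E$ be the largest constant such that
\begin{equation}\label{qE}
q_E\Big|\int_\Omega 6\rho' g_1g_3\Big|\le\int_\Omega|\nabla g|^2\quad\text{for all } g\in H_0^1(\Omega;\R^3)\text{ with }\dv g=0 .
\end{equation}
This is the classical energy stability threshold for the flux of a Poiseuille flow.

\begin{theorem}\label{T3}
A bounded smooth solution of \eqref{NS} with $\|q\|_{L^\infty(\R^2)}<q_E$ is a Poiseuille flow. Moreover, $q_E>26$.
\end{theorem}

\begin{remark}
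Since $|q|\le\|u\|_{L^\infty}$, the constant $\pi$ in \eqref{pi} can be replaced by $26$. The numerical value $49.6$ of the energy Reynolds number \cite{JC} corresponds to $q_E\approx66$. This value is not used below.
\end{remark}

\begin{remark}
The full conjecture of \cite{BGWX} is not settled here. We also do not know whether the factor $(1+\|u\|_{L^\infty})^2$ in Theorem \ref{T2} can be removed.
\end{remark}

We now describe the method. We work with $w$ and the vertical vorticity, that is, with the nonlinear Orr-Sommerfeld-Squire system. These two unknowns also underlie the one-component regularity criterion of \cite{CZ}. The equation for $w$ is tested with McLeod's multiplier $w/\rho$, which annihilates the transport by every Poiseuille flow. As in \cite{BGWX}, the parabolicity of $\R^2$ disposes of the far field. The new point in Theorem \ref{T1} is the treatment of nonlinear terms with large coefficients. The part of $w$ that oscillates in the streamwise direction is small in $L^2$ because the transport is strong. The remaining part is small pointwise, since otherwise lift-up would create a streak larger than the hypothesis allows. For Theorems \ref{T2} and \ref{T3} we compare $u$ with a Poiseuille flow whose flux varies slowly.

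Section \ref{S2} contains the identities used throughout. Theorem \ref{T1} is proved in Section \ref{S3}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, which is independent of Section \ref{S3}.

\section{Preliminaries}\label{S2}

Integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$. The subscript $h$ refers to horizontal components or derivatives, and $\bar g=\int_0^1g\,dz$. We freely use the Hardy and Poincar\'e inequalities
\[
\|g\|\le\|g/\rho\|\lesssim\|\p_zg\|\qquad\text{if } g|_{\p\Omega}=0 .
\]

From now on $u$ is a bounded smooth solution of \eqref{NS}. By \cite[Lemma 2.3]{BGWX}, $\nabla u$, $\nabla^2u$ and $\nabla P$ are bounded. Iterating the local Stokes estimates \cite[Sections IV.4, IV.5]{Galdi} shows that all derivatives of $u$ are bounded.

Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\theta=\theta_n=\vartheta(\log|(x,y)|/\log n)$. Then $\theta=1$ for $|(x,y)|\le n$, and
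\[
\|\nabla^j\theta\|\to0\quad\text{as }n\to\infty,\qquad j\ge1 .
\]
The symbol $o(1)$ refers to this limit, with $u$ and all other parameters fixed. The letter $r$ denotes any remainder that tends to zero in every $H^j(\Omega)$. Such remainders arise when $\theta$ is commuted with a differential operator and applied to functions whose derivatives are all bounded.

We need two more facts about $\theta$. If $g$ is bounded and $K$ is a convolution whose kernel has a finite first moment, then
\begin{equation}\label{comm}
\|K(\theta g)-\theta Kg\|=o(1),
\end{equation}
because $\|\theta(\cdot+\tau)-\theta\|\le|\tau|\|\nabla\theta\|$. If $g$ and its derivatives are bounded and $g|_{\p\Omega}=0$, then one integration by parts in $\int\theta^2|\p g|^4$ gives
\begin{equation}\label{GN}
\|\theta|\p g|^2\|\lesssim\|g\|_{L^\infty}\|\theta\p^2g\|+o(1),\qquad \p=\nabla\ \text{ or }\ \p=\p_x .
\end{equation}

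A \emph{test function} is a function $\Psi\in\bigcap_jH^j(\Omega)$ that vanishes on $\p\Omega$. Set
\[
[\Psi]^2=\int\rho|\nabla^2\Psi|^2+|\nabla\Psi|^2
\]
and
\[
W=\theta w,\qquad\Phi=W/\rho,\qquad Z=\p_x(\theta u_2)-\p_y(\theta u_1),\qquad A=[\Phi].
\]
Since $w=w_z=0$ on $\p\Omega$, $\Phi$ is a test function and
\begin{equation}\label{WA}
\|W\|_{H^2}+\|\nabla W/\rho\|\lesssim A .
\end{equation}
If $w\not\equiv0$, then $\liminf_{n\to\infty}A>0$. \emph{In that case every $o(1)$ term is $o(A)$, and we absorb such terms by taking $n$ large.}

The first lemma is the physical-space form of McLeod's computation \cite{HM,GGKRS}.

\begin{lemma}\label{L1}
Every test function satisfies $\int\Psi\Delta^2(\rho\Psi)\ge[\Psi]^2$.
\end{lemma}

\begin{proof}
We have $\Delta(\rho\Psi)=\rho\Delta\Psi+2\rho'\Psi_z-2\Psi$, so Green's formula gives
\[
\int\Psi\Delta^2(\rho\Psi)=\int\rho|\Delta\Psi|^2+2\int\rho'\Psi_z\Delta\Psi+2\|\nabla\Psi\|^2+2\int_{\p\Omega}\Psi_z^2 .
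\]
Since $\rho''=-2$, integration by parts yields
\begin{align*}
\int\rho|\Delta\Psi|^2&=\int\rho|\nabla^2\Psi|^2+2\|\nabla_h\Psi\|^2,\\
2\int\rho'\Psi_z\Delta\Psi&=2\|\Psi_z\|^2-2\|\nabla_h\Psi\|^2-\int_{\p\Omega}\Psi_z^2 .
\end{align*}
The lemma follows by adding these.
\end{proof}

For a vector field $b$ and a test function $\Psi$, define
\[
\cB(b,\Psi)=\int(b\cdot\nabla W)\Delta_h\Psi+2\int W_z\,b_h\cdot\nabla_h\Psi_z-\int(b_h\cdot\nabla_hW-b_3W_z)\Psi_{zz}.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{Bbound}
|\cB(b,\Psi)|\lesssim\big\|\rho^{-1/2}|b||\nabla W|\big\|\,[\Psi].
\end{equation}

\begin{lemma}\label{L2}
Let $\Psi$ be a test function, $M\in\R$, and let $a(x,y)$ be a smooth horizontal field. Then
\begin{gather}
\int\Psi\Delta^2W=\cB(u,\Psi)-2\int\theta(\det\nabla_hv)\Psi_z+\int r\Psi,\label{OS}\\
\cB(M\rho e_1,\Psi)=-M\int\rho^2\nabla\Phi_x\cdot\nabla\Psi,\qquad
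|\cB(\rho a,\Phi)|\lesssim\|\nabla a\|_{L^\infty}A^2,\label{cancel}\\
\|\nabla Z\|\le\|u\|_{L^\infty}\|\nabla W\|+o(1).\label{Zest}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{NS},
\[
\Delta^2w=\Delta(u\cdot\nabla w)+\p_z\Delta P,\qquad-\Delta P=2w_z^2+2v_z\cdot\nabla_hw-2\det\nabla_hv .
\]
Using $\dv_hv=-w_z$, we rearrange this as
\[
\Delta^2w=\Delta_h(u\cdot\nabla w)+2\p_z\dv_h(w_zv)-\p_z^2(v\cdot\nabla_hw-ww_z)+2\p_z\det\nabla_hv .
\]
Multiplying by $\theta\Psi$ and integrating gives \eqref{OS}.

The first formula in \eqref{cancel} follows from
\[
\rho\Delta_hW+2\p_z(\rho W_z)-\p_z^2(\rho W)=\rho\Delta W-\rho''W=\dv(\rho^2\nabla\Phi).
\]
For the second, an integration by parts in $z$ gives
\[
\cB(\rho a,\Phi)=\int\rho^2(a\cdot\nabla_h\Phi)\Delta_h\Phi+\frac32\int\rho^2a\cdot\nabla_h(\Phi_z^2)+2\int\rho\rho'a\cdot\nabla_h(\Phi\Phi_z).
\]
In each term, horizontal integration by parts puts one derivative on $a$.

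Finally, the vertical component of the vorticity equation gives $u\cdot\nabla Z-\Delta Z=\operatorname{curl}u\cdot\nabla W+r$, and $Z=0$ on $\p\Omega$. Hence
\[
\|\nabla Z\|^2=\int u\cdot(\nabla Z\times\nabla W)+\int rZ,
\]
which implies \eqref{Zest}.
\end{proof}

\begin{lemma}\label{L3}
If $w\equiv0$, then $u$ is a Poiseuille flow.
\end{lemma}

\begin{proof}
By \eqref{Zest}, $\p_xu_2-\p_yu_1=0$. Also $\dv_hv=0$, so $v(\cdot,z)$ is bounded and harmonic in $\R^2$. Thus $v=v(z)$. Now \eqref{NS} reads $v''=\nabla_hP$ and $P_z=0$, so $v''$ is constant.
\end{proof}

\section{Solutions in a growing neighborhood of a Poiseuille flow}\label{S3}

This section contains the proof of Theorem \ref{T1}. Let $(\alpha,\beta)$ be the Fourier variables dual to $(x,y)$, and $k=|(\alpha,\beta)|$. We use the Riesz transforms $R_1=\p_x|\nabla_h|^{-1}$ and $R_2=\p_y|\nabla_h|^{-1}$, and the Fourier projection $\Pi_t$ onto $\{|\alpha|\ge t\}$.

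\begin{proof}[Proof of Theorem \ref{T1}]
The proof has six steps.

\emph{Step 1. Set up.} After a rotation, $U=M\rho e_1$ with $M\ge0$. For $M$ in any fixed bounded range, the result follows from Theorem \ref{T2} by decreasing $c$. It therefore suffices to consider
\[
f=u-U=(f_1,f_2,w),\qquad\|f\|_{L^\infty}\le\delta,\qquad M=\delta^{400},
\]
with $\delta$ larger than an absolute constant. By Lemma \ref{L3}, we may suppose $w\not\equiv0$ and seek a contradiction. Put
\[
F=\theta f=(F_1,F_2,W),\qquad B=\|\nabla\nabla_hF_2\|,\qquad D=\|\p_xF\|,\qquad\cL=M\rho\p_x-\Delta .
\]
Since $\dv F=r$, we have $D\lesssim A+\|\nabla_hF_2\|\lesssim A+B$.

We have $\det\nabla_hv=\det\nabla_hf_h$. Integrating this Jacobian by parts in \eqref{OS} and using \eqref{cancel}, we obtain
\begin{equation}\label{OS2}
\int\Psi\Delta^2W+M\int\rho^2\nabla\Phi_x\cdot\nabla\Psi=\cR(\Psi)+\int r\Psi,
\end{equation}
where
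\[
\cR(\Psi)=\cB(f,\Psi)+2\int f_1(\p_yF_2\,\Psi_{xz}-\p_xF_2\,\Psi_{yz}).
\]
This functional satisfies
\begin{equation}\label{Rbound}
|\cR(\Psi)|\lesssim\delta(A+B)\min\{[\Psi],[\nabla_h\Psi]\}.
\end{equation}
The first bound follows from \eqref{WA}, \eqref{Bbound} and Hardy's inequality. For the second, note that $f_h\cdot\nabla_hW-wW_z=\dv_h(Wf_h)$, so every term of $\cR$ can be written with a horizontal derivative on $\Psi$.

The vertical vorticity $\zeta=\p_xf_2-\p_yf_1$ solves
\begin{equation}\label{Sq}
\cL\zeta=M\rho'w_y-\p_x\dv(f_2f)+\p_y\dv(f_1f).
\end{equation}
We remove the lift-up term $M\rho'w_y$ by introducing the test function
\[
\chi=R_1Z-\rho'R_2\Phi .
\]
Since $Z=\theta\zeta+r$ and $R_1\p_y=R_2\p_x$, equation \eqref{Sq} gives
\begin{equation}\label{chi}
\cL\chi=\Delta(\rho'R_2\Phi)-R_1\dv\Gamma_2+R_2\dv\Gamma_1+r,\qquad\Gamma_j=f_j\p_xF+f\p_xF_j .
\end{equation}
Here $\|\Gamma_j\|\le2\delta D$, and the vertical component of $\Gamma_j$ is $\p_x(f_jW)+r$. The identity $\Delta_hF_2=\p_xZ-\p_yW_z+\p_yr$ becomes
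\begin{equation}\label{F2}
|\nabla_h|F_2=\rho R_2\Phi_z-\chi+r .
\end{equation}

\emph{Step 2. Bounds with a loss of powers of $\delta$ only.} Testing \eqref{chi} with $\chi$ and using \eqref{F2}, we get
\begin{equation}\label{a1}
\|\nabla\chi\|+B\lesssim A+\delta D,\qquad D\lesssim A+\|\chi\| .
\end{equation}
Testing \eqref{chi} with $-\p_x^{-1}\Pi_t\chi$ gives $Mt\|\rho^{1/2}\Pi_t\chi\|^2\lesssim(A+\delta D)^2$. Every test function satisfies $\|g\|^2\lesssim s^{-1}\|\rho^{1/2}g\|^2+s^2\|g_z\|^2$ for $s>0$. With $s=(Mt)^{-1/3}$ we conclude that
\begin{equation}\label{a2}
\|\Pi_t\chi\|\lesssim(Mt)^{-1/3}(A+\delta D).
\end{equation}

Let $m$ be the Fourier multiplier $(k+M^{-1})^{-1}$. Test \eqref{OS2} with $m^2\Phi$. The term containing $M$ vanishes, so Lemma \ref{L1} and \eqref{Rbound} give $[m\Phi]\lesssim\delta(A+B)$. Next test \eqref{chi} with $m^2\chi$. By the form of the vertical component of $\Gamma_j$, each term involving $\Gamma_j$ carries a horizontal derivative, which cancels one factor $m$. Hence
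\begin{equation}\label{a3}
[m\Phi]+\|\nabla m\chi\|\lesssim\delta(A+B).
\end{equation}

Let $\kappa$ be a small absolute constant, and put $t_0=(\delta/\kappa)^3/M$ and $k_0=\kappa\delta^{-2}\ge M^{-1}$. We split $\chi$ into three frequency regions.
\begin{itemize}
\item On $\{|\alpha|\ge t_0\}$, \eqref{a2} gives the bound $C\kappa(A+D)$.
\item On $\{|\alpha|<t_0,\ k\le k_0\}$, \eqref{a3} and \eqref{a1} give the bound $Ck_0\delta(A+B)\lesssim\kappa(A+D)$.
\item On $\{|\alpha|<t_0,\ k>k_0\}$, the symbol of $R_1$ is at most $t_0/k_0$ in modulus. Since $\|Z\|\lesssim MA$ by \eqref{Zest}, we get the bound $C\kappa^{-4}\delta^5A$.
\end{itemize}
Thus $D\lesssim\kappa D+\kappa^{-4}\delta^5A$. Fixing $\kappa$ small, we obtain from \eqref{a1}, \eqref{a3} and \eqref{F2} that
\begin{equation}\label{poly}
D\lesssim\delta^5A,\qquad B\lesssim\delta^6A,\qquad\|m\nabla_hF_2\|\lesssim\delta^7A .
\end{equation}

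\emph{Step 3. The spanwise velocity.} Let $S$ be the horizontal convolution with symbol $S_0(Mk)$, where $S_0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The last bound in \eqref{poly} implies
\begin{equation}\label{b1}
\|(1-S)F_2\|+M\|\nabla_hSF_2\|\lesssim\delta^7A .
\end{equation}
Put $g=SF_2-6\rho\,\overline{SF_2}$. Then $\bar g=0$, so both $g$ and $\int_0^zg$ vanish on $\p\Omega$. Eliminating the pressure between the second and third momentum equations gives
\[
\p_z(\cL F_2+f\cdot\nabla F_2)=\p_y(\cL W+f\cdot\nabla W)+r .
\]
Apply $S$ and test with $\int_0^zg$. The right side contributes at most $CA\|g\|$, since $\p_yS$ has norm $O(M^{-1})$. On the left, $-\int g\,\p_z^2SF_2=\|g_z\|^2$, and the other terms of $\cL SF_2$ are controlled by \eqref{b1}. Moreover,
\[
f\cdot\nabla F_2=f_h\cdot\nabla_hF_2+\p_z(Wf_2)-f_2W_z
\]
contributes at most $C\delta(A+B)\|g_z\|$. Therefore $\|g_z\|\lesssim\delta^7A$.

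Now define
\[
b=S\bar f_2,\qquad\tilde f=(0,\ f_2-6\rho b,\ w).
\]
By \eqref{comm}, \eqref{b1} and the bound on $g$,
\begin{equation}\label{b2}
\|\nabla b\|_{L^\infty}\lesssim\delta/M,\qquad\|\tilde f\|_{L^\infty}\lesssim\delta,\qquad\|\theta\tilde f\|\lesssim\delta^7A .
\end{equation}

\emph{Step 4. Streamwise oscillations are small.} From now on $t=\delta^{-200}$, $\Pi=\Pi_t$ and $\phi=\Pi\Phi$. Let $s=\delta^{-80}$. Choose a smooth cut-off $\eta(z)$ that vanishes for $\rho\le s$, equals $1$ for $\rho\ge2s$, and satisfies $|\eta^{(j)}|\lesssim s^{-j}$ for $j\le2$. The function $\Psi=-\eta^2\p_x^{-1}\phi$ satisfies $\|\Psi\|_{H^2}\lesssim(ts)^{-1}A$, and $\int\Psi\Delta^2W=\int\Delta\Psi\Delta W$. Hence \eqref{OS2}, \eqref{Rbound} and \eqref{poly} give
\[
\int\rho^2\nabla\phi\cdot\nabla(\eta^2\phi)\lesssim\delta^7(Mts)^{-1}A^2=\delta^{-113}A^2 .
\]
Also $\int\rho^2(\eta')^2\phi^2\lesssim s^2\|\phi/\rho\|^2\lesssim s^2A^2$. It follows that $\int\rho^2\eta^2|\nabla\phi|^2\lesssim\delta^{-113}A^2$, and so
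\[
\int_{\{\rho\ge\sqrt s\}}|\nabla\phi|^2\lesssim\delta^{-33}A^2 .
\]
Near the walls we apply to $\nabla\phi$ the elementary inequality
\[
|g(z)|^2\lesssim(1+|\log\rho(z)|)\int_0^1\big(\rho|g'|^2+|g|^2\big).
\]
It gives $\int_{\{\rho\le\sqrt s\}}|\nabla\phi|^2\lesssim s^{1/4}A^2=\delta^{-20}A^2$. Together with \eqref{a2} and \eqref{poly}, this proves
\begin{equation}\label{c1}
\|\nabla\Pi\Phi\|+\|\Pi\chi\|\lesssim\delta^{-10}A .
\end{equation}
We use \eqref{c1} and \eqref{F2} for $|\alpha|\ge t$, and \eqref{b1} for $|\alpha|<t$, to deduce
\begin{equation}\label{c2}
\|\Phi_x\|+\|\p_xF_2\|\lesssim\delta^{-10}A .
\end{equation}

\emph{Step 5. The averaged normal velocity is small.} We claim that
\begin{equation}\label{d}
\big\|\rho^{-1/2}|\tilde f||\nabla W|\big\|\lesssim\delta^{-4}A .
\end{equation}
Let $\sigma=\delta^{-10}$ and $G=\{\rho>\sigma,\ |\rho'|>\sigma\}$. The set $\Omega\setminus G$ consists of three layers of thickness $O(\sigma)$. By \eqref{WA} and the trace inequality, $\|\rho^{-1/2}\nabla W\|_{L^2(\Omega\setminus G)}\lesssim\sigma^{1/2}A$. So this set contributes at most $C\delta^{-4}A$ to \eqref{d}.

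On $G$, let $T$ be the convolution with $tj_1(tx)\,\sigma^{-2}j_2(y/\sigma,z/\sigma)$. Here $j_1$ is a Schwartz function with $\hat j_1=1$ on $[-1,1]$, and $j_2$ is a mollifier supported in the disc of radius $1/4$. By \eqref{c1} and \eqref{WA},
\begin{equation}\label{d1}
\|(1-T)\nabla W\|_{L^2(G)}\lesssim\|\nabla\Pi\Phi\|+\sigma A\lesssim\delta^{-10}A .
\end{equation}
We next bound $T\nabla w$ pointwise on $G$. Clearly $|\p_xTw|\lesssim\delta t$. Equation \eqref{Sq} can be written as
\[
w_y=\frac{\rho}{\rho'}\zeta_x+\frac1{M\rho'}\big(-\Delta\zeta+\p_x\dv(f_2f)-\p_y\dv(f_1f)\big).
\]
Apply $T$ or $\p_zT$, and move all derivatives off $f$. On the support of the kernel $|\rho'|\ge\sigma/2$, and the first term retains an $x$-derivative on the kernel. Therefore
\[
|\p_yTw|+|\p_y\p_zTw|\lesssim\sigma^{-5}(\delta t+\delta^2/M)\lesssim\delta^{-149}\quad\text{on }G .
\]
Since $\p_zTw=-\p_xTf_1-\p_yTf_2$, its average over any $y$-interval of length $\delta^{75}$ is $O(\delta^{-74})$. By the last display, its oscillation on that interval is also $O(\delta^{-74})$. Thus $|T\nabla w|\lesssim\delta^{-74}$ on $G$.

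By \eqref{comm}, $T\nabla W=\theta T\nabla w+o(1)$ in $L^2(G)$. Combining this with \eqref{b2} and \eqref{d1}, we see that the contribution of $G$ to \eqref{d} is at most
\[
C\sigma^{-1/2}\big(\delta\cdot\delta^{-10}+\delta^7\cdot\delta^{-74}\big)A\lesssim\delta^{-4}A .
\]
This proves \eqref{d}.

\emph{Step 6. Conclusion.} Take $\Psi=\Phi$ in \eqref{OS2}. Insert $f=f_1e_1+6\rho be_2+\tilde f$ and $W_z+\p_yF_2=-\p_xF_1+r$. Lemma \ref{L1} gives
\begin{align*}
A^2\le{}&\cB(6\rho be_2,\Phi)+\cB(\tilde f,\Phi)+\int f_1W_x(\Delta_h\Phi-\Phi_{zz})\\
&-2\int f_1\p_xF_2\,\Phi_{yz}-2\int f_1\p_xF_1\,\Phi_{xz}+o(A^2).
\end{align*}
The first two terms are $O(\delta^{-4}A^2)$ by \eqref{cancel}, \eqref{b2}, \eqref{Bbound} and \eqref{d}. By \eqref{c2}, the third is at most $C\delta\|\Phi_x\|A\lesssim\delta^{-9}A^2$. For the fourth, \eqref{c2} and \eqref{poly} give
\[
\|\rho^{-1/2}\p_xF_2\|^2\lesssim\|\p_xF_2\|B\lesssim\delta^{-4}A^2,
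\]
so it is $O(\delta^{-1}A^2)$.

In the fifth term we split $\Phi=(1-\Pi)\Phi+\phi$. The first part contributes at most $C\delta DtA\lesssim\delta^{-194}A^2$. In the second part we integrate by parts in $x$. By \eqref{GN},
\[
\|\p_x(f_1\p_xF_1)\|\lesssim\delta\|\p_x^2F_1\|+o(1)\lesssim\delta(A+B)\lesssim\delta^7A,
\]
so by \eqref{c1} this part is $O(\delta^{-3}A^2)$.

Altogether $A^2\lesssim\delta^{-1}A^2$ for large $n$. This is impossible when $\delta$ is large, and Theorem \ref{T1} follows.
\end{proof}

\section{Solutions with small normal velocity or moderate flux}\label{S4}

In this section the reference flow is built from the solution itself. Let $N=1+\|u\|_{L^\infty}$ and $\ell\ge N$, and define
\[
a=(1-\ell^2\Delta_h)^{-1}q,\qquad V=(6\rho a,0),\qquad f=u-V .
\]
The Bessel kernel is positive, has mass one and has an integrable gradient. Since also $\dv_hq=0$, we have
\[
|a|\le\|q\|_{L^\infty},\quad|\nabla a|\lesssim N/\ell,\quad|f|\lesssim N,\quad\dv f=0,\quad\bar f_h=-\ell^2\Delta_ha .
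\]
All derivatives of $a$ are bounded. Put $X=\|\theta\nabla f\|$ and $Y=\|\theta\nabla a\|$.

\begin{lemma}\label{L4}
One has
\[
(1-CN/\ell)X^2+Y^2\le\Big|\int6\rho'\theta^2w\,a\cdot f_h\Big|+o(1)(X+Y).
\]
\end{lemma}

\begin{proof}
We test the equation
\[
-\Delta f+u\cdot\nabla f+f\cdot\nabla V+\nabla P=(6\rho\Delta_ha-12a,\,0)-V\cdot\nabla V
\]
with $\theta^2f$. The first two terms give $X^2+o(1)X$. The third gives $\int6\rho'\theta^2w\,a\cdot f_h+O(NX^2/\ell)$.

The pressure term is $-\int Pf_h\cdot\nabla_h\theta^2$. Since $P-\bar P$ is bounded, its contribution is $o(1)X$. For $\bar P$, we use $\bar f_h=-\ell^2\nabla_h^\perp\operatorname{curl}a$ and move $\nabla_h^\perp$ onto $\bar P$. Since $\nabla\bar P$ is bounded, the result is $o(1)Y$.

On the right side,
\[
-12\int\theta^2a\cdot f_h=12\ell^2\int\theta^2a\cdot\Delta_ha=-12\ell^2Y^2+o(1)Y .
\]
After one horizontal integration by parts in the term with $6\rho\Delta_ha$, the other two terms are at most $CNXY+o(1)Y$. Young's inequality completes the proof.
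\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L3}, we may suppose $\varepsilon=\|w\|_{L^\infty}>0$. If $\ell/N$ is large, Lemma \ref{L4} gives $X\lesssim NA$. By Lemma \ref{L1} and \eqref{OS},
\[
A^2\le\cB(V,\Phi)+\cB(f,\Phi)+2\int\theta^2\frac w\rho\,\p_z\det\nabla_hv+o(A^2).
\]
By \eqref{cancel}, the first term is $O(NA^2/\ell)$. For the second we use \eqref{Bbound} together with the following consequence of \eqref{GN}:
\[
\big\|\rho^{-1/2}|f||\nabla W|\big\|^2\lesssim N\|\theta f/\rho\|\,\|\theta|\nabla w|^2\|+o(1)\lesssim\varepsilon N^2A^2 .
\]
By Hardy's inequality, the third term is at most $C\varepsilon\|\theta\nabla_hv_z\|^2$. The planar div-curl identity and \eqref{Zest} give
\[
\|\theta\nabla_hv_z\|\le\|Z_z\|+\|W_{zz}\|+o(1)\lesssim NA .
\]
Hence $1\lesssim N/\ell+\sqrt\varepsilon N+\varepsilon N^2$. This is false if $\ell$ is large and $c_0$ is small.
\end{proof}

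To apply \eqref{qE} with the variable flux $a$, we need a version that tolerates a small divergence.

\begin{lemma}\label{L5}
Let the components of $g$ be test functions, and put $d=\dv g$. Then
\[
\Big|\int6\rho'g_1g_3\Big|\le q_E^{-1}\|\nabla g\|^2+C\|d\|_{H^1}\big(\|\nabla g\|+\|d\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Let $b$ be the gradient part of $\bar g_h$ in $L^2(\R^2)$, so that $\dv_hb=\bar d$ and $\|\nabla b\|=\|\bar d\|$. Define
\[
g'=(6\rho b,0),\qquad g''=e_3\int_0^z(d-6\rho\bar d),\qquad g^0=g-g'-g''.
\]
Then $g^0\in H_0^1$ is divergence free, and $\|\nabla_hg'\|+\|g''\|_{H^1}\lesssim\|d\|_{H^1}$. Moreover $\int\p_zg'\cdot\p_zg^0=12\int b\cdot(\bar g_h-b)=0$. Hence $\|\nabla g^0\|\le\|\nabla g\|+C\|d\|_{H^1}$.

Now write $g_1g_3=g_1^0g_3^0+g_1g_3''+g_1'g_3^0$. The first product is controlled by \eqref{qE}, and the second by the Cauchy-Schwarz inequality. For the third, $\p_zg^0_3=-\dv_hg^0_h$ gives
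\[
\Big|\int\rho'g_1'g_3^0\Big|=3\Big|\int\rho^2\nabla_hb_1\cdot g^0_h\Big|\lesssim\|d\|\|\nabla g^0\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The proof has two steps.

\emph{Step 1. Rigidity.} Take a smooth partition $\sum_j\eta_j^2=1$ of $\R^2$ at scale $\sqrt\ell$, with bounded overlap, and put $g^j=\eta_j\theta f$. On the support of $\eta_j$, the field $a$ differs from one of its values $a^j$ by $O(N\ell^{-1/2})$. Also
\[
\sum_j\|\nabla g^j\|^2\le(1+C/\ell)(X+o(1))^2,\qquad\sum_j\|\dv g^j\|_{H^1}^2\lesssim X^2/\ell+o(1).
\]
Apply Lemma \ref{L5} to each $g^j$, with the first axis along $a^j$, and sum. We obtain
\[
\Big|\int6\rho'\theta^2w\,a\cdot f_h\Big|\le\Big(\frac{\|q\|_{L^\infty}}{q_E}+\frac{CN}{\sqrt\ell}\Big)X^2+o(1)(X+1).
\]
For $\ell$ large and fixed, Lemma \ref{L4} now shows that $X,Y\to0$ as $n\to\infty$. Thus $f=0$ and $a$ is constant, so $u$ is a Poiseuille flow.

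\emph{Step 2. The bound $q_E>26$.} Dilate the slab so that the vertical variable is $s=2z-1\in(-1,1)$. Then $q_E=\frac23\Lambda$, where $\Lambda$ is the best constant in $\Lambda|\int sg_1g_3|\le\int|\nabla g|^2$. Take the horizontal Fourier transform and fix a frequency of length $k>0$. Norms are now in $L^2(-1,1)$.

Both quadratic forms and the divergence constraint split into two classes: $p=g_3$ even with $g_h$ odd, and $p$ odd with $g_h$ even. In each class $\|p''\|\le k\|g_h'\|$ and $p(\pm1)=p'(\pm1)=0$. For $0<s<1$,
\[
p(s)=-\int_s^1p'(\tau)\,d\tau=\int_s^1(\tau-s)p''(\tau)\,d\tau .
\]
If $p$ is even, then $\int_0^1p''=0$. If $p$ is odd, then $\int_0^1p'=\int_0^1\tau p''=0$. The Cauchy-Schwarz inequality under these constraints gives $|p(s)|^2\le G_j(s)\int_0^1|p^{(j)}|^2$, where
\begin{align*}
p\text{ even:}&\quad G_1=1-s,&&G_2=\tfrac13(1-s)^3-\tfrac14(1-s)^4,\\
p\text{ odd:}&\quad G_1=s(1-s),&&G_2=\tfrac13(1-s)^3-\tfrac1{12}(1-s)^4(2+s)^2 .
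\end{align*}
Integrating against $s^2$ yields $\|p^{(j)}\|^2\ge\lambda_j\|sp\|^2$. Poincar\'e's inequality gives $\|g_h'\|\ge\nu\|g_h\|$. The constants $(\lambda_1,\lambda_2,\nu)$ are $(12,315,\pi)$ in the first class and $(20,945,\pi/2)$ in the second. Therefore
\begin{align*}
\|g_h'\|^2+k^2\|g_h\|^2+\|p'\|^2&\ge\Big(\frac{\nu\sqrt{\lambda_2}}k+2k\sqrt{\lambda_1}\Big)\|g_h\|\|sp\|\\
&\ge2\big(2\nu\sqrt{\lambda_1\lambda_2}\big)^{1/2}\|g_h\|\|sp\| .
\end{align*}
The last constant exceeds $39$ in both classes. Hence $\Lambda>39$ and $q_E>26$.
\end{proof}

\end{document}
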